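\documentclass[a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\chk}{\mathsf{chk}}
\newcommand{\src}{\mathsf{in}}
\newcommand{\snk}{\mathsf{out}}
\newcommand{\upd}[1]{\left\{\begin{aligned}#1\end{aligned}\right.}
\newcommand{\prob}[2]{\par\smallskip\noindent\qquad
  \begin{tabular}{lp{8.6cm}}\textbf{Given:}&#1\\\textbf{Question:}&#2\end{tabular}\par\smallskip}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}

\title{Weak Cost Register Automata are Powerful\\ from Exactly Three Registers On}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

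\begin{abstract}
Almagor, Cadilhac, Mazowiecki, and P\'erez proved that equivalence is
undecidable for copyless cost register automata over $\N$ with $\min$ and
increments. We determine the exact number of registers at which this happens.
With three registers, equivalence is undecidable even for two automata that
differ only in one initial value. With two registers it is decidable, even
without copylessness. We also answer a question of the same authors: over $\Z$,
upper-boundedness of copyless cost register automata is undecidable, and five
registers suffice.
\end{abstract}

\section{Introduction}

A cost register automaton (CRA)~\cite{alur} maps words to numbers by running a
DFA whose transitions update finitely many registers. Here the updates are
built from $\min$, constants, and the addition of constants. For example, two
registers may be updated as follows:
\[
a\colon\upd{r_1&\gets r_1+1\\ r_2&\gets r_2+3}
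\qquad\qquad
\#\colon\upd{r_1&\gets \min\{r_1,r_2\}\\ r_2&\gets 0}
\]
From the values $(n,0)$, the word $a^m\#$ leads to $(\min\{n+m,3m\},0)$. The two
arguments of the minimum agree when $m=n/2$, and $r_1$ has then been multiplied
by $3/2$. These updates are \emph{copyless}: none of them reads a register
twice.

CRA define the same functions as min-plus weighted automata (WA), whose
equivalence problem is undecidable~\cite{krob}. Almagor, Cadilhac, Mazowiecki,
and P\'erez~\cite{acmp} showed that it remains undecidable for copyless CRA
(CCRA) over~$\N$. They simulate a counter machine using seven registers per
counter, plus one.

\paragraph{Few registers.}
Over $\Z$, Daviaud and Ryzhikov~\cite{dr} proved that comparing all the values
of a CCRA with a threshold is undecidable with three registers, and so
equivalence is too. This does not carry over to $\N$, where threshold questions
are decidable. Nor can negative constants be removed by adding a fixed amount at
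every step, since a register that is reset would need a copy of the accumulated
amount~\cite{acmp}. On the positive side, Oka~\cite{oka} recently showed that
containment and equivalence are decidable for WA with two states. These are
two-register CRA with no control states and no resets. Resets matter here: they
amount to a third register, which holds $0$ and may be copied.

\paragraph{Bounded or not.}
Whether a WA over $\Z$ is bounded from above is undecidable, and the same
question for CCRA is left open in~\cite{acmp}. Draghici, Pi\'orkowski, and
Ryzhikov~\cite{dpr} showed decidability for two registers. Czerwi\'nski et
al.~\cite{clmpw} showed it for stateless automata with three registers that do
not interact. The latter authors also related the question to \emph{zero
isolation} over the nonnegative rationals, which they left open for copyless
linear CRA and for polynomially ambiguous WA.

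\paragraph{Contributions.}
Our main result is that equivalence of $k$-register CCRA over $\N$ is decidable
\emph{if and only if $k\le2$} (Theorem~\ref{thm:equiv}). For the positive half,
we decide whether a two-register CRA over $\N$, copyless or not, is pointwise
below an arbitrary WA (Theorem~\ref{thm:cont}). The proof reduces this to an
optimization problem with a single numerical parameter, and shows that the
optimum, when finite, is Presburger-definable. For the negative half, we
simulate counter machines with three registers in total (Theorem~\ref{thm:sim}).
This also makes semilinearity of the image undecidable with three registers. A
different simulation shows that upper-boundedness is undecidable for
five-register CCRA over $\Z$ (Theorem~\ref{thm:ub}), and with it the two zero
isolation problems above (Corollary~\ref{cor:zero}).

\section{Preliminaries}

Let $\N=\{0,1,\ldots\}$, $\N_\infty=\N\cup\{\infty\}$,
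$\Z_\infty=\Z\cup\{\infty\}$, and $[k]=\{1,\ldots,k\}$. Vectors and functions
are compared pointwise.

\paragraph{Semilinear sets.}
A set is \emph{linear} if it has the form $s_0+\N s_1+\cdots+\N s_m$ with
$s_i\in\Z^d$. We call $s_0$ its \emph{base} and the other $s_i$ its
\emph{periods}. Finite unions of linear sets are \emph{semilinear}. They are,
effectively, the sets definable in Presburger arithmetic, a decidable
theory~\cite{gs}; we simply say \emph{definable}. In particular, a function
$\N\to\Z$ is definable iff, for some $P\ge1$, it is eventually affine on each
residue class modulo $P$. By Parikh's theorem~\cite{parikh}, the vectors of
letter counts of the words of a context-free language form an effectively
semilinear set.

\paragraph{Cost register automata.}
Let $\K$ be $\N$ or $\Z$. An \emph{expression} over registers $r_1,\ldots,r_k$
has the form
\[\min\{r_1+m_1,\ \ldots,\ r_k+m_k,\ m_{k+1}\},\qquad m_j\in\K_\infty .\]
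It \emph{reads} $r_j$ if $m_j$ is finite, and $m_{k+1}$ is its \emph{constant
term}. A $\K$-CRA $\cC$ with $k$ registers is a complete DFA with an initial
value in $\K_\infty$ for each register, an expression for each transition and
register, and an output expression for each state. A transition assigns its $k$
expressions to the registers simultaneously. The value $\cC(w)$ is that of the
output expression after reading $w$; a state rejects by outputting $\infty$. The
automaton is \emph{copyless}, or a $\K$-CCRA, if on each transition every
register is read by at most one expression. This is the model of~\cite{acmp}.
When we display an update, the registers left out keep their values.

\paragraph{Weighted automata.}
A WA $\cW$ is a nondeterministic automaton with integer weights on its
transitions, initial states, and final states. The value $\cW(w)$ is the least
total weight of an accepting run on $w$, or $\infty$ if there is none. Every CRA
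can be turned into an equivalent WA~\cite{alur}, whose states pair a control
state with a register or with the constant term.

\paragraph{Multiplier machines.}
Both simulations start from machines that store one positive integer. A
\emph{multiplier machine} $\cM$ has finitely many states, among them
$q_0\ne q_f$, and a set $\Delta$ of transitions $(p,\ell,\rho,q)$, where $p,q$
are states,
\[\ell\in\{0,\ldots,5\},\qquad \rho\in\{7,\ 14,\ 21,\ 7/2,\ 7/3\},\qquad
\rho\ell\in\N .\]
Such a transition leads from $(p,n)$ to $(q,\rho n)$ whenever
$n\equiv\ell\pmod 6$; note that $\rho n$ is then an integer. The machine
\emph{reaches $q_f$ with value $n$} if $(q_f,n)$ is reachable from $(q_0,1)$,
and it \emph{halts} if there is such an $n$.

\begin{proposition}\label{prop:undec}
The following problem is undecidable:
\prob{A multiplier machine $\cM$}{Does $\cM$ halt?}
\noindent This holds even if no transition leaves $q_f$ and $q_f$ is reached
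with at most one value.
\end{proposition}
\begin{proof}
We use Minsky's encoding~\cite{minsky}. Halting is undecidable for deterministic
two-counter machines started with empty counters. Represent the counters
$(c_1,c_2)$ after $j$ steps by $n=2^{c_1}3^{c_2}7^j$. The residue of $n$ modulo
$6$ tells which counters are zero. An increment multiplies $n$ by $14$ or $21$,
a decrement of a nonzero counter by $7/2$ or $7/3$, and any other step
by~$7$.\qed
\end{proof}

The factor $7$ serves only to make every multiplier greater than $2$.

\section{Two-register $\N$-CRA and weighted automata}\label{sec:two}

In this section we decide whether $\cC\le\cW$, where $\cC$ is an $\N$-CRA with
two registers and $\cW$ is any WA. Just after a register of $\cC$ is reset, only
one unbounded number is stored. We first cut the computations at these moments,
and then study how their outcome depends on that number.

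\subsection{From two registers to one number}

A \emph{transfer graph} has a finite set $V$ of nodes, including $\src$ and
$\snk$, and finitely many edges $(u,S,v)$, where $u\ne\snk$ and
$S\subseteq\N^2\times\Z$ is a linear set. A \emph{play} from
$(u,x)\in V\times\N$ follows a path from $u$ to $\snk$. At each edge it picks a
triple $(\alpha,\beta,\gamma)\in S$, replaces $x$ by $\min\{x+\alpha,\beta\}$,
and pays $\gamma$. Its \emph{gain} is the last value of $x$ minus the total
payment. Let $G_u(x)$ be the supremum of the gains of the plays from $(u,x)$.

\begin{lemma}\label{lem:graph}
From $\cC$ and $\cW$ one can compute a transfer graph such that $\cC\le\cW$ iff
$G_\src(0)\le0$.
\end{lemma}
\begin{proof}
Call an expression \emph{linear} if its constant term is $\infty$. We may assume
that every expression of $\cC$ is linear or is a finite constant. Indeed, let
$\theta\in\N$ bound all finite constant terms. As all coefficients are
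nonnegative, the control can maintain $\min\{r_1,\theta\}$ and
$\min\{r_2,\theta\}$. These determine the value of any expression with a finite
constant term, and we replace the expression by that value.

A transition with two linear expressions multiplies the row vector $(r_1,r_2)$
by a min-plus matrix. Any other transition is a \emph{reset}. For each reset we
fix a register to which it assigns a constant, and call the other one
\emph{live}.

\smallskip\noindent\emph{Blocks.}
Besides $\src$ and $\snk$, the nodes are the tuples $(p,s,i,c)$. Here $p$ is a
state of $\cC$, $s$ is a state of $\cW$, $r_i$ is the live register, and $c$ is
the content of the other register, one of the finitely many constants and
initial values of $\cC$. A \emph{block} from this node is a path from $(p,s)$ in
the product of $\cC$ and $\cW$, made of non-reset transitions followed by one
last step. That step is either a reset, which determines the target node, or the
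output of $\cC$ together with a final weight of $\cW$, in which case the target
is $\snk$.

The \emph{cost} $\gamma$ of a block is its weight in $\cW$. Its \emph{result} is
the new content of the live register, or the output. If $r_i$ holds $x$ at the
start, the result is $\min\{x+\alpha,\beta\}$ for some
$\alpha,\beta\in\N_\infty$ that depend only on the block. To see this, consider
the expression that produces the result in the last step. If it is a constant,
take this constant as $\beta$, and $\alpha=\infty$. Otherwise it is given by a
column vector $m$ of coefficients. Let $M_1,\ldots,M_n$ be the matrices of the
earlier transitions and $z=M_1\cdots M_nm$ the min-plus product. Then
$\alpha=z_i$ and $\beta=c+z_{3-i}$.

Finally, for each initial state $s$ of $\cW$, we add a block from $\src$ to
$(p_0,s,1,c)$, where $p_0$ is the initial state of $\cC$ and $c$ is the initial
value of $r_2$. It has $\alpha=\infty$, its $\beta$ is the initial value of
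$r_1$, and its $\gamma$ is the initial weight of $s$. For nodes $u,v$, let
$S_{u,v}$ be the set of all $(\alpha,\beta,\gamma)\in\N^2\times\Z$ such that some
block from $u$ to $v$ has a triple $(\alpha',\beta',\gamma)$ with
$\alpha\le\alpha'$ and $\beta\le\beta'$.

\smallskip\noindent\emph{The sets $S_{u,v}$ are effectively semilinear.}
Fix the last step of the block. If its expression is a constant, only $\gamma$
varies, and Parikh's theorem for regular languages applies. Otherwise we use one
counter to track the difference of two entries, as Oka does for two-state
WA~\cite{oka}.

Read the block from right to left, starting with $z=m$ and applying
$z\mapsto Mz$ for each matrix $M$. Record in a finite control which entries of
$z$ are finite. If both are, also record the sign of $z_1-z_2$ and keep
$|z_1-z_2|$ in the counter. For each $j$ with $(Mz)_j$ finite, the least index
$\pi(j)$ with $(Mz)_j=M_{j,\pi(j)}+z_{\pi(j)}$ is determined by the control and
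a comparison of $z_1-z_2$ with a constant. The new difference is
$z_{\pi(1)}-z_{\pi(2)}$ plus a constant, so it is either a constant or
$\pm(z_1-z_2)$ plus a constant. A one-counter automaton can therefore check that
every transition is annotated with its partial map $\pi$. Hence the correctly
annotated blocks form a context-free language.

In an annotated block, a finite entry $z_j$ of the whole product is the sum of
the coefficients met by following the maps $\pi$ from left to right, starting at
$j$. A finite transducer can thus tell which of $z_1,z_2$ are finite, and emit
these in unary together with the positive and negative weights of $\cW$.
Context-free languages are effectively closed under finite transductions, so
Parikh's theorem shows that $S_{u,v}$ is effectively definable. We split it into
linear sets $S$ and create an edge $(u,S,v)$ for each of them.

\smallskip\noindent\emph{Correctness.}
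Sequences of blocks from $\src$ to $\snk$ correspond to pairs of a word $w$ and
an accepting run of $\cW$ on $w$. The last result is $\cC(w)$, and the total
cost is the weight of the run. By monotonicity, a play from $(\src,0)$ with
positive gain yields such a sequence with $\cC(w)>\cW(w)$. Conversely, suppose
that $\cC(w)$ exceeds the weight $g$ of an accepting run, and take $N\in\N$ with
$N>g$. For each block, play $(\min\{\alpha,N\},\min\{\beta,N\},\gamma)$. By
induction, the value of the play is always at least the minimum of $N$ and the
true result. So the gain is at least $\min\{N,\cC(w)\}-g>0$.\qed
\end{proof}

\subsection{The shape of the optimal gain}

Fix a transfer graph. Let $G^n_u(x)$ be the supremum of the gains of plays with
at most $n$ edges, or $-\infty$ if there is no such play. Thus
$G_u=\sup_nG_u^n$ and $G_\snk(x)=G^n_\snk(x)=x$. For $u\ne\snk$, the value
$G_u^{n+1}(x)$ is the supremum of $G^n_v(\min\{x+\alpha,\beta\})-\gamma$ over
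the edges $(u,S,v)$ and the triples of $S$. For each such edge and triple,
\begin{equation}\label{eq:bell}
G_u(x)\ \ge\ G_v(\min\{x+\alpha,\beta\})-\gamma .
\end{equation}

\begin{observation}\label{obs:lip}
The functions $G_u^n$ and $G_u$ are nondecreasing, and $G_u(x+1)\le G_u(x)+1$.
\end{observation}

\emph{Throughout this subsection, we assume that all the values $G_u(x)$ are
finite.} The goal is to show that the functions $G_u$ are then definable. We
first identify their slopes, then bound their increments up to a constant, and
finally remove that constant. A period $(a,b,c)$ of an edge is \emph{rising} if
$b>a$.

\begin{lemma}\label{lem:slope}
There are rationals $\sigma_u\in[0,1]$, with $\sigma_\snk=1$, such that:
\begin{enumerate}
\item $G_u(x)-\sigma_ux$ is bounded from below, for every node $u$;
\item $\sigma_vb-c\le\sigma_u(b-a)$ for every rising period $(a,b,c)$ of an edge
from $u$ to $v$.
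\end{enumerate}
\end{lemma}
\begin{proof}
Say that $(u,\sigma)$ is \emph{attained} if $G_u(x)-\sigma x$ is bounded from
below. By Observation~\ref{obs:lip}, this forces $\sigma\le1$. The pair
$(\snk,1)$ and all pairs $(u,0)$ are attained; call them \emph{initial}.

Suppose that $(v,\sigma)$ is attained, and let $(a,b,c)$ be a rising period of an
edge from $u$ to $v$. From $(u,x)$, play the base of that edge plus
$m=\lfloor x/(b-a)\rfloor$ copies of this period. Since $x+ma\ge mb$, the new
value is at least $mb$, and so $G_u(x)\ge m(\sigma b-c)-O(1)$. Hence
\[\Bigl(u,\ \frac{\sigma b-c}{b-a}\Bigr)\]
is attained. A \emph{derivation} is a finite sequence of such steps starting
from an initial pair. Each step applies to $\sigma$ an affine map of slope
$b/(b-a)\ge1$.

Suppose that a derivation visits a node twice, first with $\sigma$ and later with
$\sigma'$. If $\sigma'>\sigma$, each repetition of the steps in between adds at
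least $\sigma'-\sigma$, which eventually gives an attained pair with a value
above $1$. So $\sigma'\le\sigma$, and deleting these steps does not decrease the
final value. There are finitely many derivations without a repeated node.
Consequently, there is a largest value $\sigma_u$ derivable at $u$. It satisfies
the first property because it is attained, and the second by maximality.\qed
\end{proof}

\begin{lemma}\label{lem:incr}
There is a constant $K$ such that $G_u(x+\delta)\le G_u(x)+\sigma_u\delta+K$ for
all nodes $u$ and all $x,\delta\in\N$.
\end{lemma}
\begin{proof}
Let $\kappa\in\N$ bound the absolute values of the entries of all bases and
periods. Choose $L\in\N$ with $(\sigma_u-\sigma_v)L\ge2\kappa|V|$ whenever
$\sigma_u>\sigma_v$, and set
\[K_u=L+2\kappa\cdot|\{v\in V\mid\sigma_v>\sigma_u\}| .\]
It suffices to prove, by induction on $n$, that for all $u,x,\delta$,
\begin{equation}\label{eq:incr}
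G^n_u(x+\delta)\le G_u(x)+\sigma_u\delta+K_u .
\end{equation}
This is clear if $u=\snk$ or $n=0$, and it follows from
Observation~\ref{obs:lip} if $\delta\le L$. Assume (\ref{eq:incr}) for $n$, and
let $\delta>L$. Take an edge $(u,S,v)$ and a triple $(\alpha,\beta,\gamma)\in S$,
and put $y=\min\{x+\delta+\alpha,\beta\}$. We must bound $G_v^n(y)-\gamma$ by the
right-hand side of~(\ref{eq:incr}).

\smallskip\noindent\emph{Case $\sigma_v\le\sigma_u$.}
We play the same triple from $x$. With $y'=\min\{x+\alpha,\beta\}$ we have
$y\le y'+\delta$. The induction hypothesis and (\ref{eq:bell}) give
\[G_v^n(y)-\gamma\le G_v(y')-\gamma+\sigma_v\delta+K_v
\le G_u(x)+\sigma_v\delta+K_v .\]
If $\sigma_v=\sigma_u$, then $K_v=K_u$. Otherwise
$K_v-K_u\le2\kappa|V|\le(\sigma_u-\sigma_v)\delta$. Either way we are done.

\smallskip\noindent\emph{Case $\sigma_v>\sigma_u$.}
Here $K_v+2\kappa\le K_u$. Let $\delta_0=\min\{\delta,\beta-\alpha-x\}$, so that
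$y=x+\alpha+\delta_0$. If $\delta_0\le0$, then $y=\min\{x+\alpha,\beta\}$ and
(\ref{eq:bell}) suffices. Otherwise, write the triple as the base of $S$ plus a
sum of periods. Remove rising periods from that sum one at a time, and let
$(A,B,\Gamma)$ be the total removed. Stop as soon as $B-A\ge\delta_0$ or no
rising period is left. Then
\[\delta_0-\kappa\le B-A\le\delta_0+\kappa .\]
The upper bound holds because each removal adds at most $\kappa$ to $B-A$. For
the lower bound, if no rising period is left, then
$(\beta-B)-(\alpha-A)\le\kappa$, while $\delta_0\le\beta-\alpha$.

The triple $(\alpha-A,\beta-B,\gamma-\Gamma)$ is in $S$. Played from $x$, it
gives $y'=\min\{x+\alpha-A,\beta-B\}$. We have $y\le y'+B+\kappa$, since
\[y-(x+\alpha-A)=\delta_0+A\le B+\kappa\qquad\text{and}\qquad y-(\beta-B)\le B .\]
Summing the second property of Lemma~\ref{lem:slope} over the removed periods
gives $\sigma_vB-\Gamma\le\sigma_u(B-A)\le\sigma_u\delta+\kappa$. Therefore
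\begin{align*}
G_v^n(y)-\gamma
&\le G_v(y')+\sigma_v(B+\kappa)+K_v-\gamma\\
&\le\bigl(G_v(y')-(\gamma-\Gamma)\bigr)+(\sigma_vB-\Gamma)+\kappa+K_v\\
&\le G_u(x)+\sigma_u\delta+2\kappa+K_v ,
\end{align*}
which is at most $G_u(x)+\sigma_u\delta+K_u$.\qed
\end{proof}

\begin{lemma}\label{lem:def}
Every function $G_u$ is definable.
\end{lemma}
\begin{proof}
We treat the nodes by decreasing slope. Fix a slope $\sigma$, let
$U=\{u\mid\sigma_u=\sigma\}$, and assume that $G_v$ is definable whenever
$\sigma_v>\sigma$. By Lemmas~\ref{lem:slope} and~\ref{lem:incr},
$G_u(x)=\sigma x+O(1)$ for $u\in U$. For an edge $e=(u,S,v)$ with $u\in U$ and
$v\notin U$, let
\[H_e(x)=\max_{(\alpha,\beta,\gamma)\in S}\
\bigl(G_v(\min\{x+\alpha,\beta\})-\gamma\bigr).\]
The maximum exists, and $H_e\le G_u$, by~(\ref{eq:bell}). We claim that there are
$P\ge1$ with $\sigma P\in\N$ and a threshold $T$ such that, for all these edges,
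\begin{equation}\label{eq:exit}
H_e(x+P)\le G_u(x)+\sigma P\qquad\text{for all }x\ge T .
\end{equation}
If $\sigma_v>\sigma$, then $H_e$ is definable, so it is eventually affine on each
residue class modulo some $P_e$. Its slopes are at most $\sigma$, as
$H_e\le G_u$. Let $P$ be a common multiple of these $P_e$ and of the denominator
of $\sigma$. Then $H_e(x+P)\le H_e(x)+\sigma P$ for large $x$, which gives
(\ref{eq:exit}). If $\sigma_v<\sigma$, then Lemma~\ref{lem:incr} and
$\min\{x+\alpha,\beta\}\le\min\{\alpha,\beta\}+x$ give
$H_e(x)\le H_e(0)+\sigma_vx+K$. As $G_u(x)=\sigma x+O(1)$, inequality
(\ref{eq:exit}) again holds for large $x$. This proves the claim.

Next we show, by induction on $n$, that
\[G_u^n(x+P)\le G_u(x)+\sigma P\qquad\text{for all }u\in U\text{ and }x\ge T .\]
The cases $u=\snk$ and $n=0$ are clear. For the inductive step, plays whose first
edge leaves $U$ are covered by~(\ref{eq:exit}). So take an edge $(u,S,v)$ with
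$v\in U$ and a triple $(\alpha,\beta,\gamma)\in S$, and put
$y=\min\{x+P+\alpha,\beta\}$. If $\beta\le x+\alpha$, then
$y=\min\{x+\alpha,\beta\}$, and $G^n_v(y)-\gamma\le G_u(x)$ by~(\ref{eq:bell}).
Otherwise $\min\{x+\alpha,\beta\}=x+\alpha$, which is at least $T$ because
$\alpha\ge0$. Then
\[G_v^n(y)-\gamma\le G_v^n(x+\alpha+P)-\gamma\le G_v(x+\alpha)+\sigma P-\gamma
\le G_u(x)+\sigma P .\]

Taking the supremum over $n$ gives $G_u(x+P)\le G_u(x)+\sigma P$ for $x\ge T$.
For each such $x$, the integer sequence $j\mapsto G_u(x+jP)-j\sigma P$ is thus
nonincreasing. It is bounded from below, so it is eventually constant. Hence
$G_u$ is eventually affine on each residue class modulo $P$.\qed
\end{proof}

\subsection{The decision procedure}

\begin{theorem}[Containment]\label{thm:cont}
The following problem is decidable:
\prob{An $\N$-CRA $\cC$ with two registers, not necessarily copyless, and a WA
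$\cW$ with weights in $\Z$}{Is $\cC(w)\le\cW(w)$ for all words $w$?}
\end{theorem}
\begin{proof}
Build the graph of Lemma~\ref{lem:graph}. If it has no path from $\src$ to
$\snk$, the answer is yes. Otherwise, delete the nodes that lie on no such path.
A \emph{certificate} is a family of definable functions
$\varphi_u\colon\N\to\Z$ such that $\varphi_\snk(x)\ge x$ for all $x$,
$\varphi_\src(0)\le0$, and
\[\varphi_u(x)\ge\varphi_v(\min\{x+\alpha,\beta\})-\gamma\]
for all edges $(u,S,v)$, all $(\alpha,\beta,\gamma)\in S$, and all $x\in\N$.
Whether given formulas define a certificate is expressed by a Presburger
sentence, so it can be checked.

If there is a certificate, then $G_u^n\le\varphi_u$ by induction on $n$, and so
$G_\src(0)\le0$. Conversely, suppose that $G_\src(0)\le0$. Every node $u$ has a
path to $\snk$, so $G_u>-\infty$. Moreover, $u$ is reached from $(\src,0)$ with
some value $x$ after some total payment $g$, so $G_u(x)\le g$. By
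Observation~\ref{obs:lip}, $G_u$ is finite everywhere. Lemma~\ref{lem:def} and
(\ref{eq:bell}) now show that $(G_u)_u$ is a certificate.

We search in parallel for a certificate and for a word $w$ with
$\cC(w)>\cW(w)$. Exactly one of the two searches succeeds.\qed
\end{proof}

\section{Simulation of multiplier machines using $\Z$-CCRA}\label{sec:z}

We now build from $\cM$ a $\Z$-CCRA that is unbounded if $\cM$ halts, and never
positive otherwise. The difficulty is that one correct computation has to yield
arbitrarily large values, while no incorrect one may profit. We therefore store
counters as \emph{ratios}, so that the simulation works at any scale. All
matrices in this section are multiplied with the ordinary $+$ and $\times$.

\subsection{Counters as ratios}

Words over $\{\inc_i,\dec_i,\chk_i\mid i=1,2\}$ act on two integer counters
$c_1,c_2$ that start at $0$. The letters $\inc_i$ and $\dec_i$ add $1$ and $-1$
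to $c_i$. A word is \emph{legal} if $c_i=0$ at every occurrence of $\chk_i$. To a
transition $(p,\ell,\rho,q)$ of $\cM$, associate the language
\[\dec_1^{\ell}\,\inc_2^{\rho\ell}\;(\dec_1^{6}\,\inc_2^{6\rho})^*\;\chk_1\;
(\dec_2\,\inc_1)^*\;\chk_2 .\]
Started on the counters $(n,0)$ with $n\ge1$, some word of this language passes
both tests iff $n\equiv\ell\pmod6$, and any such word leads to $(\rho n,0)$. Let
$R$ be the regular language obtained by substituting these languages into the
paths of $\cM$ from $q_0$ to $q_f$, and prefixing $\inc_1$.

\begin{observation}\label{obs:R}
$R$ contains a legal word iff $\cM$ halts.
\end{observation}

For $i,j\in[4]$, let $E_{ij}$ be the \emph{elementary} $4\times4$ matrix that
adds the $j$-th entry of a column vector to its $i$-th entry. In particular,
$E_{ii}$ doubles the $i$-th entry. Set
\begin{align*}
M_{\inc_1}&=E_{11}E_{44}, & M_{\dec_1}&=E_{22}E_{33}, &
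M_{\chk_1}&=E_{13}E_{11}E_{24}E_{22},\\
M_{\inc_2}&=E_{11}E_{33}, & M_{\dec_2}&=E_{22}E_{44}, &
M_{\chk_2}&=E_{14}E_{11}E_{23}E_{22}.
\end{align*}
For a word $u=u_1\cdots u_n$, let $M_u=M_{u_n}\cdots M_{u_1}$. Finally, let
$v=(-1,-1,1,1)^{\mathsf T}$.

\begin{lemma}\label{lem:ratio}
A word $u$ is legal iff the first two entries of $M_uv$ are both negative.
\end{lemma}
\begin{proof}
Write $M_uv=(-a_1,-a_2,d_1,d_2)^{\mathsf T}$. The numbers $d_1,d_2$ are only ever
doubled, so they stay positive. We show that, as long as the word is legal,
\[\frac{a_1}{d_1}=\frac{d_2}{a_2}=2^{c_1}
\qquad\text{and}\qquad
\frac{a_1}{d_2}=\frac{d_1}{a_2}=2^{c_2}.\]
This holds for the empty word. The letters $\inc_1,\dec_1,\inc_2,\dec_2$ double
the pairs $(a_1,d_2)$, $(a_2,d_1)$, $(a_1,d_1)$, $(a_2,d_2)$ respectively, which
preserves the invariant.

The letter $\chk_1$ replaces $(a_1,a_2)$ by $(2a_1-d_1,2a_2-d_2)$. If $c_1=0$,
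nothing changes. If $c_1<0$, then $a_1\le d_1/2$, so the new $a_1$ is at most
$0$. If $c_1>0$, the same happens to $a_2$. The letter $\chk_2$ behaves likewise,
with $c_2$ for $c_1$ and with $d_1,d_2$ exchanged. Lastly, every letter replaces
$a_i$ by $a_i$, $2a_i$, or $2a_i-d_j$. So once $a_i\le0$, this remains true.\qed
\end{proof}

\subsection{Matrices as requirements on registers}

The automaton has four registers $x=(x_1,\ldots,x_4)^{\mathsf T}$ and a scratch
register $y$. For $i,j\in[4]$, it has letters with the copyless updates
\[
\oplus_i\colon\upd{x_i&\gets x_i-1\\ y&\gets y+1}\qquad
\ominus_i\colon\upd{x_i&\gets x_i+1\\ y&\gets y-1}\qquad
\#_j\colon\upd{x_j&\gets \min\{x_j,y\}\\ y&\gets 0}
\]
Let $L(E_{ij})=(\oplus_i^*\cup\ominus_i^*)\,\#_j$. These words do not apply
$E_{ij}$ to the registers. Instead, $E_{ij}$ converts a lower bound required
after such a word into the lower bound required before it.

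\begin{lemma}\label{lem:back}
Let $F_1,\ldots,F_h$ be elementary matrices, $x\in\Z_\infty^4$, and $z\in\Z^4$.
Starting with $y=0$, some word of $L(F_1)\cdots L(F_h)$ leads from $x$ to a vector
$x'\ge z$ iff $x\ge F_1\cdots F_h\,z$.
\end{lemma}
\begin{proof}
Consider one matrix $E_{ij}$, and let $e_i$ be the $i$-th unit vector. A word of
$L(E_{ij})$ amounts to a choice of $t\in\Z$, the value of $y$ before $\#_j$. It
leads to some $x'\ge z$ iff $x-te_i\ge z$ and $t\ge z_j$. Such a $t$ exists iff
$t=z_j$ works, that is, iff $x\ge z+z_je_i=E_{ij}z$. Since $y=0$ after the word,
the general case follows by induction on $h$, applying this to the last
factor.\qed
\end{proof}

\begin{proposition}\label{prop:z}
From $\cM$ one can compute a $\Z$-CCRA $\cC$ with five registers, all of whose
values are finite, such that $\cC$ is unbounded from above if $\cM$ halts, and
$\cC\le0$ otherwise.
\end{proposition}
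\begin{proof}
Start with $x=(0,0,\infty,\infty)^{\mathsf T}$ and $y=0$, and add a letter $g$
with the update $x\gets x-v$. For $u\in R$, let $M_u=F_1\cdots F_h$ be the
factorization into elementary matrices given by the definition of $M_u$, and put
\[L_u=L(F_1)\cdots L(F_h)\,g^* .\]
The union of the $L_u$ over $u\in R$ is regular, since it arises from $R$ by
reversal, a regular substitution, and concatenation with $g^*$. The control of
$\cC$ recognizes this union. On its words, $\cC$ outputs
$\min\{x_1,\ldots,x_4\}$, which is finite because $x_1$ always is. On all other
words it outputs $0$.

Fix $u\in R$ and $N\ge1$, and let $\mathbf 1$ be the all-ones vector. After a
suffix $g^s$, the output is at least $N$ iff $x\ge N\mathbf 1+sv$ held before
that suffix. By Lemma~\ref{lem:back}, some word of $L_u$ has value at least $N$
iff there is $s\in\N$ with
\[N\,(M_u\mathbf 1)_i+s\,(M_uv)_i\le0\qquad\text{for }i=1,2 .\]
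The entries of $M_u\mathbf 1$ are positive. So $s$ exists iff $(M_uv)_1$ and
$(M_uv)_2$ are negative, which by Lemma~\ref{lem:ratio} means that $u$ is legal.
This condition does not depend on $N$, and Observation~\ref{obs:R}
concludes.\qed
\end{proof}

\section{Simulation of multiplier machines using $\N$-CCRA}\label{sec:n}

Over $\N$, a register that has been reset must catch up with the others before
it can be compared with them. In~\cite{acmp} this is done in a separate
\emph{climb-back} phase, which multiplies the register values as a side effect.
We make that multiplication the computation step itself, so that no registers
are needed for the counters. The idea of collecting all tests in one register by
repeated minima is also taken from~\cite{acmp}.

\subsection{The automata}

The alphabet is $\Delta\cup\{\#,z\}$. A word is \emph{well-formed} if it reads
\[t_1^{m_1}\,\#\,t_2^{m_2}\,\#\cdots\#\,t_n^{m_n}\,\#\,z^{m_{n+1}},\]
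where $t_1\cdots t_n$ is a path of $\cM$ from $q_0$ to $q_f$, all $m_i\ge1$, and
for $i\le n$ the exponent $m_i$ has the residue modulo $6$ required by $t_i$.
This is a regular condition. Let $\rho_i$ be the multiplier of $t_i$. A
well-formed word is \emph{faithful} if $m_1=1$ and $m_{i+1}=\rho_im_i$ for all
$i\le n$. Thus there is a faithful word with last exponent $m$ iff $\cM$ reaches
$q_f$ with value $m$.

We use three registers $f,x,y$ and the unit $e=12$. For a transition $t$ with
multiplier $\rho$, the updates are
\[
t\colon\upd{f&\gets f+e(\rho-1)\\ x&\gets x+e(\rho-2)\\ y&\gets y+2e\rho}\qquad
\#\colon\upd{f&\gets\min\{f,x\}\\ x&\gets y\\ y&\gets0}\qquad
z\colon\upd{f&\gets f+e\\ y&\gets y+2e}
\]
They are copyless, and all the increments are even natural numbers. For
$\eta\in\{0,1\}$, the automaton $\cC_\eta$ starts with
\[f=e-\eta,\qquad x=2e,\qquad y=0 .\]
It outputs $\min\{f,x,y\}+1$ on well-formed words, and $\infty$ on the others.

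\paragraph{Intuition.}
When the machine holds the value $D$, the registers should hold $(eD,2eD,0)$, up
to $\eta$. During a factor $t^m$, the register $f$ catches up with $x$ exactly at
$m=D$, and the registers then hold $(e\rho D,e\rho D,2e\rho D)$. If $m$ is too
large, $x$ falls below $f$, which the next minimum records. If $m$ is too small,
$y$ falls short of $2f$. This deficit passes to $x$, can only grow while the
tests succeed, and is detected at the end.

\subsection{Correctness}

\begin{theorem}[Simulation]\label{thm:sim}
The three-register $\N$-CCRA $\cC_0$ and $\cC_1$ satisfy, for every word $w$:
\begin{enumerate}
\item If $w$ is faithful with last exponent $m$, then $\cC_1(w)=24m$ and
$\cC_0(w)=24m+1$;
\item Otherwise $\cC_0(w)=\cC_1(w)$, and this value is odd or $\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $w$ is well-formed. Define
\[D_1=1,\quad X_1=2,\qquad D_{i+1}=D_i+(\rho_i-1)m_i,\quad X_{i+1}=2\rho_im_i,\]
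and the \emph{deficits} $\delta_i=2D_i-X_i$. Then
\begin{equation}\label{eq:deficit}
\delta_1=0\qquad\text{and}\qquad\delta_{i+1}=2(D_i-m_i)\quad\text{for }i\le n .
\end{equation}
Before $t_i^{m_i}$ is read, we have $x=eX_i$ and $y=0$. After it, we have
$y=eX_{i+1}$ and $x=e(D_{i+1}+s_i)$, where
\[s_i=X_i-D_i-m_i=\tfrac12\delta_{i+1}-\delta_i .\]
By induction, after the $i$-th letter $\#$,
\[f=eD_{i+1}+\min\{-\eta,\ es_1,\ \ldots,\ es_i\}.\]
Put $D=D_{n+1}+m_{n+1}$. The final letters $z$ add $em_{n+1}$ to $f$, and leave
$x=e(D+s')$ and $y=e(D+s'')$, where
\[s'=D_{n+1}-m_{n+1}-\delta_{n+1}\qquad\text{and}\qquad s''=m_{n+1}-D_{n+1}.\]
With $s=\min\{s_1,\ldots,s_n,s',s''\}$, we obtain
\begin{equation}\label{eq:out}
\cC_\eta(w)=eD+1+\min\{-\eta,\ es\},
\end{equation}
where $eD$ and $es$ are even integers.

If $w$ is faithful, then $D_i=m_i$ for all $i\le n+1$ by induction. All the
deficits vanish by~(\ref{eq:deficit}), so $s=0$ and $D=2m_{n+1}$. Equation
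(\ref{eq:out}) gives the first item.

Conversely, suppose that $s\ge0$. The inequalities $s_i\ge0$ say that
$\delta_{i+1}\ge2\delta_i$, so $0=\delta_1\le\delta_2\le\cdots\le\delta_{n+1}$.
On the other hand, $\delta_{n+1}=-(s'+s'')\le0$. Hence all the deficits vanish,
and $s'=s''=0$. By (\ref{eq:deficit}) and $s''=0$, we get $m_i=D_i$ for all
$i\le n+1$. Then $m_1=1$ and $m_{i+1}=D_{i+1}=\rho_im_i$, so $w$ is faithful.

Thus, if $w$ is not faithful, then $es\le-2$. By (\ref{eq:out}), both automata
output the odd number $eD+1+es$.\qed
\end{proof}

\section{Applications}

We can now locate the decidability boundary, and revisit the two other decision
problems of~\cite{acmp}.

\begin{theorem}[Equivalence]\label{thm:equiv}
For a fixed $k$, the following problem is decidable iff $k\le2$:
\prob{Two $\N$-CCRA $\cC$ and $\cC'$ with at most $k$ registers each}
{Is $\cC(w)=\cC'(w)$ for all words $w$?}
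\noindent The boundary is the same for containment, and the same without
copylessness. For $k=3$, undecidability holds over a two-letter alphabet, and
for automata that differ only in the initial value of one register.
\end{theorem}
\begin{proof}
For $k\le2$, convert $\cC'$ into a WA and decide $\cC\le\cC'$ by
Theorem~\ref{thm:cont}. Decide $\cC'\le\cC$ in the same way.

For $k\ge3$, Theorem~\ref{thm:sim} shows that each of $\cC_0=\cC_1$ and
$\cC_0\le\cC_1$ holds iff there is no faithful word, that is, iff $\cM$ does not
halt. This is undecidable by Proposition~\ref{prop:undec}. To use two letters,
encode the alphabet by binary words of equal length. The control decodes them,
performs each update on the last bit of a code word, and outputs $\infty$ on
words that encode nothing.\qed
\end{proof}

\begin{theorem}[Semilinearity]
The following problem is undecidable:
\prob{An $\N$-CCRA $\cC$ with three registers}
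{Is the set of finite values of $\cC$ semilinear?}
\end{theorem}
\begin{proof}
We follow the reduction of~\cite{acmp}, with our simulation in place of theirs.
Take $\cM$ as in the last sentence of Proposition~\ref{prop:undec}, and add the
transitions $(q_f,\ell,7,q_f)$ for all $\ell$. The set $Y$ of values with which
$q_f$ is now reached is empty if $\cM$ does not halt. Otherwise it is
$\{7^jm\mid j\in\N\}$ for some $m\ge1$. Extend $\cC_1$ with a fresh letter $b$
that adds $2$ to $y$. Output $y+1$ on the words of $b^*$, and $\infty$ on the
other words containing $b$. By Theorem~\ref{thm:sim}, the set of finite values is
$(2\N+1)\cup24Y$, which is semilinear iff $Y$ is empty.\qed
\end{proof}

\begin{theorem}[Upper-boundedness]\label{thm:ub}
The following problem is undecidable:
\prob{A $\Z$-CCRA $\cC$ with five registers}
{Is there $c\in\Z$ such that $\cC(w)\le c$ for all words $w$?}
\noindent This holds even under the promise that $\cC$ is either unbounded or at
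most $0$ everywhere.
\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:undec} and~\ref{prop:z}.\qed
\end{proof}

Every CCRA is effectively equivalent to a linearly ambiguous WA, over any
semiring~\cite{acmp}. So upper-boundedness is also undecidable for linearly
ambiguous min-plus WA over $\Z$.

The \emph{copyless linear CRA} over $(\mathbb{Q}_{\ge0},+,\times)$
of~\cite{clmpw} are defined like CCRA, with sum and product in place of $\min$
and sum. The \emph{zero isolation} problem asks whether the infimum of the values
of such an automaton is positive. We use the exponential change of weights by
which~\cite{clmpw} relates this problem to boundedness.

\begin{corollary}\label{cor:zero}
Over $(\mathbb{Q}_{\ge0},+,\times)$, zero isolation is undecidable for copyless
linear CRA with five registers, and hence for linearly ambiguous weighted
automata.
\end{corollary}
\begin{proof}
Take $\cC$ from Proposition~\ref{prop:z}. Obtain $\cC'$ by replacing $\min$ by
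$+$, addition by multiplication, and each constant $m$ by $2^{-m}$, with
$2^{-\infty}=0$. At any time, a register of $\cC$ holds the minimum of a finite
multiset of integers, and the same register of $\cC'$ holds the sum of $2^{-m}$
over that multiset. These multisets have three elements in total at the start.
By copylessness, they gain one element at each letter $\#_j$ and none otherwise.
So if $w$ contains $h$ letters of the form $\#_j$, then
\[2^{-\cC(w)}\le\cC'(w)\le(h+3)\,2^{-\cC(w)} .\]
If $\cM$ does not halt, then $\cC'\ge1$. If it halts, then $\cC$ is unbounded on
a single language $L_u$, on which $h$ is constant. The infimum of $\cC'$ is
then~$0$.\qed
\end{proof}

\section{Conclusion}

Over $\N$, three copyless registers can check the run of a counter machine. Two
registers cannot be used to make equivalence undecidable, even if copying is
allowed, because their optimal behavior against any weighted automaton is
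Presburger-definable whenever it is finite. Over $\Z$, five copyless registers
can check a run at every scale, which makes upper-boundedness undecidable.

Three questions are not settled here. First, Theorem~\ref{thm:cont} gives no
complexity bound. Second, its proof uses nonnegativity both to eliminate constant
terms and in Lemma~\ref{lem:def}, so it does not cover equivalence of
two-register CCRA over $\Z$. Third, upper-boundedness of $\Z$-CCRA is decidable
with two registers~\cite{dpr} and undecidable with five. What happens with three
or four?

\begin{thebibliography}{10}

\bibitem{acmp}
S.~Almagor, M.~Cadilhac, F.~Mazowiecki, and G.~A. P\'erez.
\newblock Weak cost register automata are still powerful.
\newblock In \emph{DLT 2018}, LNCS 11088, pages 83--95, 2018. arXiv:1804.06336.

\bibitem{alur}
R.~Alur, L.~D'Antoni, J.~V. Deshmukh, M.~Raghothaman, and Y.~Yuan.
\newblock Regular functions and cost register automata.
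\newblock In \emph{LICS 2013}, pages 13--22, 2013.

\bibitem{clmpw}
W.~Czerwi\'nski, E.~Lefaucheux, F.~Mazowiecki, D.~Purser, and M.~A. Whiteland.
\newblock The boundedness and zero isolation problems for weighted automata over
nonnegative rationals.
\newblock In \emph{LICS 2022}, 2022. arXiv:2205.13516.

\bibitem{dr}
L.~Daviaud and A.~Ryzhikov.
\newblock Universality and forall-exactness of cost register automata with few
registers.
\newblock In \emph{MFCS 2023}, LIPIcs 272, pages 40:1--40:15, 2023.

\bibitem{dpr}
A.~Draghici, R.~Pi\'orkowski, and A.~Ryzhikov.
\newblock Boundedness of cost register automata over the integer min-plus
semiring.
\newblock In \emph{CSL 2025}, LIPIcs 326, article 20, 2025.

\bibitem{gs}
S.~Ginsburg and E.~H. Spanier.
\newblock Semigroups, Presburger formulas, and languages.
\newblock \emph{Pacific Journal of Mathematics}, 16(2):285--296, 1966.

\bibitem{krob}
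D.~Krob.
\newblock The equality problem for rational series with multiplicities in the
tropical semiring is undecidable.
\newblock \emph{International Journal of Algebra and Computation},
4(3):405--425, 1994.

\bibitem{minsky}
M.~L. Minsky.
\newblock \emph{Computation: Finite and Infinite Machines}.
\newblock Prentice-Hall, 1967.

\bibitem{oka}
K.~Oka.
\newblock Two-state max-plus comparison is decidable.
\newblock arXiv:2609.00678, 2026.

\bibitem{parikh}
R.~J. Parikh.
\newblock On context-free languages.
\newblock \emph{Journal of the ACM}, 13(4):570--581, 1966.

\end{thebibliography}

\end{document}
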